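\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\NE}{\overline{NE}}
\newcommand{\cF}{\mathcal F}

\title{Nefness of the moduli part via fibre powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ambro, Cascini, Shokurov and Spicer on the positivity of the moduli part. The proof applies the ordinary Cone Theorem to fibre powers and does not involve foliations. The Cone Theorem for algebraically integrable foliations is recovered as an application.
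\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kodaira's formula expresses the canonical divisor of a minimal elliptic surface through three divisors on the base curve: the canonical divisor, a term recording the singular fibres, and a term recording the variation of the smooth ones. There is a similar decomposition for lc trivial fibrations, and its last term, the moduli part, is nef on a suitable birational model of the base \cite{Kaw98,Amb04,Kol07}.

If $(X,B)$ is log canonical and $f\colon X\to Z$ is an arbitrary contraction, the discriminant $B_Z$ still makes sense, and the moduli part is, roughly, the divisor $K_X+B-f^*(K_Z+B_Z)$ on $X$. Its positivity was studied in this generality by Shokurov \cite{Sho21} and by Ambro, Cascini, Shokurov and Spicer \cite{ACSS21}. Our purpose is to give a simpler proof of \cite[Theorem 1.1]{ACSS21}:

\begin{theorem}\label{t_main}
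Suppose that log canonical flips terminate in dimension $n$.

Let $f\colon X\to Z$ be a projective contraction with $\dim X=n$, and let $B\ge 0$ be an $\mathbb R$-divisor such that $(X,B)$ is log canonical and $K_X+B$ is $f$-nef.

Then there is a commutative diagram
\[
\begin{tikzcd}
Y \arrow[r,dashrightarrow] \arrow[d,"g"'] & X \arrow[d,"f"]\\
Z' \arrow[r,"\alpha"] & Z
\end{tikzcd}
\]
whose horizontal arrows are birational, with $\alpha$ a projective morphism, and there is a log canonical pair $(Y,C)$, with the following properties (cf. Section \ref{s_moduli}):
\begin{enumerate}
\item $(Y,C)$ is crepant to $(X,B)$ over the generic point of $Z$;
\item $(Y/Z',C)$ has nef moduli part $M_Y$;
\item $(Y/Z',C)$ is both BP stable and log stable; and
\item $(Y/Z',C)$ has maximal moduli.
\end{enumerate}
\end{theorem}

We do not assume that $Z$ is complete or quasi-projective. In our construction $C\ge0$ and $g$ is equidimensional. Termination is used only once, for a Minimal Model Program (MMP) which starts from a projective log smooth pair.

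\medskip

In \cite{ACSS21}, the moduli part is identified with the log canonical divisor of a foliation, and (2) is deduced from a Cone Theorem for algebraically integrable foliations. That theorem rests on foliated adjunction, foliated bend and break, and an induction on the dimension in which the so-called Property $(*)$ modifications are constructed at the same time. The proof of (3) then uses nefness, together with a Bertini theorem for Property $(*)$. The same strategy is extended to generalised pairs in \cite{CHLX23}.

We replace all of this by the following argument. Take a toroidal model of $f$, run an MMP over its base and flatten the result. Pass to a finite cover $T$ of the base which contains no rational curves, and let $h\colon V_m\to T$ be the normalised $m$-th fibre power of the family. It carries a log canonical boundary $D$ with
\[
K_{V_m}+D= h^*(K_T+\Sigma)+\sum_{i=1}^m p_i^*M,
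\]
where $M$ is the moduli part and $\Sigma$ is independent of $m$. This divisor is $h$-nef and every rational curve lies in a fibre of $h$, so it is nef by the ordinary Cone Theorem. Restricting to the diagonal and letting $m\to\infty$, we find that $M$ is nef.

The only work is to control $D$. This is done in Proposition \ref{p_key}, using the fact that a wedge product of forms $du/u$ has at most simple poles. The case $m=1$ of the same proposition gives (3) and (4). Besides the ordinary MMP and Cone Theorem, we use only toroidalisation and standard tools such as resolution, flattening, Kleiman's transversality theorem and the negativity lemma. There is no induction on the dimension, and no semipositivity theorem is quoted.

\medskip

Several ingredients come from earlier work. Running an MMP on a toroidal model with reduced vertical boundary is the construction of \cite{Sho21,ACSS21}, and the first part of Proposition \ref{p_maximal} adapts the argument of \cite[Proposition 2.21]{ACSS21}. Removing a fixed twist by means of fibre powers is Viehweg's trick \cite{Vie83}. Patakfalvi \cite{Pat14} combined it with the lifting of sections to prove nefness of relative log canonical divisors in positive characteristic; see \cite{Fuj18} for related results obtained by Hodge theory. Closest in spirit is \cite{Pat25}, where a non-uniruled cover of the base forces a covering family of rational curves into the fibres, in a proof of the pseudo-effectivity of the relative canonical divisor. Finally, Proposition \ref{p_key}(1) is analogous to the known behaviour of locally stable families under base change and fibre products, which is usually derived from inversion of adjunction (cf. \cite[Chapter 4]{Kol23}).

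\medskip

In Section \ref{s_app}, which is not needed for Theorem \ref{t_main}, we show that the method also yields two other results of \cite{ACSS21}: the nefness of the moduli part on a given BP stable model (Theorem \ref{t_given}), and the foliated Cone Theorem itself (Theorem \ref{t_fcone}).

\section{Preliminaries}

The ground field $k$ is algebraically closed of characteristic zero. Divisors have real coefficients, and $m_ED$ is the coefficient of the prime divisor $E$ in $D$. In a {\bf pair} $(X,B)$, the variety $X$ is normal and $K_X+B$ is $\mathbb R$-Cartier. We do not require $B\ge0$, even for log canonical pairs, unless we say so. Canonical divisors on birational varieties are always defined by the same rational form. A divisor is {\bf nef} if it has non-negative degree on every complete curve.

A {\bf contraction} is a proper morphism $f\colon X\to Z$ of normal varieties with $f_*\mathcal O_X=\mathcal O_Z$. A prime divisor on $X$ is {\bf horizontal} if it dominates $Z$, and {\bf vertical} otherwise. We write $f^{-1}(\Sigma)$ for the reduced preimage of a reduced Cartier divisor $\Sigma$.

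The generic fibre of a contraction is geometrically normal and integral. Hence a fibre product of contractions over $Z$, or its base change by a dominant morphism, has exactly one component which dominates the base. We call it the {\bf main component}. Normalising it does not change its generic fibre; in particular, diagonal maps lift to the normalisations.

\subsection{Toroidal morphisms}

\begin{theorem}[{\cite[Theorem 2.1]{AK00}, \cite[Theorem 1.1]{ADK13}}]\label{t_tor}
Let $X\to Z$ be a dominant morphism of complete varieties and let $S\subsetneq X$ be a closed subset.

Then there are projective log smooth pairs $(X_0,\Lambda)$ and $(Z_0,\Sigma_0)$ with reduced boundaries, and projective birational morphisms $\beta\colon X_0\to X$ and $Z_0\to Z$, such that the induced map $f_0\colon (X_0,\Lambda)\to (Z_0,\Sigma_0)$ is a toroidal morphism and $\Lambda$ contains $f_0^{-1}(\Sigma_0)$, $\beta^{-1}(S)$ and all the $\beta$-exceptional divisors.
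\end{theorem}

Toroidal means that $f_0$ is a dominant monomial map in formal coordinates adapted to the boundaries. The matrix of exponents then has maximal rank, so that
\begin{equation}\label{e_sub}
f_0^*\Omega^1_{Z_0}(\log\Sigma_0)\ \text{ is a subbundle of }\ \Omega^1_{X_0}(\log\Lambda).
\end{equation}
We need no other property of toroidal morphisms.

\subsection{Logarithmic forms}
If $(T,\Sigma)$ is log smooth with $\Sigma$ reduced, then $\Omega^1_T(\log \Sigma)$ has local bases consisting of forms $du/u$, with $u$ invertible outside $\Sigma$. We call the wedge product $\tau$ of such a basis a {\bf local log volume form}. Locally, $\dv\tau+\Sigma=0$.

Let $E$ be a prime divisor on a normal variety, with equation $e$ at its generic point. For any rational function $u\neq0$, the form $du/u-(\ord_Eu)\,de/e$ is regular at that point. For forms of top degree, this has two consequences:
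\begin{enumerate}
\item[(L1)] a wedge product of forms $du/u$ and of forms regular at the generic point of $E$ has at most a simple pole along $E$;
\item[(L2)] if $\ord_Eu\ne0$, and $\sigma$ is regular at the generic point of $E$ with $\sigma|_E\neq0$, then $(du/u)\wedge\sigma$ has exactly a simple pole along $E$.
\end{enumerate}

\subsection{Discriminant and moduli part}\label{s_moduli}
We recall the terminology of \cite[Section 2]{ACSS21}. Let $f\colon X\to Z$ be a contraction and let $(X,B)$ be a pair which is log canonical over the generic point of $Z$. We say that $(X/Z,B)$ is a {\bf GLC pair}. Its {\bf discriminant} is $B_Z=\sum_P(1-\gamma_P)P$, where $P$ runs over the prime divisors of $Z$ and $\gamma_P$ is the largest $t\in\mathbb R$ for which $(X,B+tf^*P)$ is log canonical over the generic point of $P$.

A {\bf higher model} of $f$ is a contraction $f'\colon X'\to Z'$ together with compatible projective birational morphisms $\beta\colon X'\to X$ and $\alpha\colon Z'\to Z$. It carries the {\bf induced pair}, defined by $K_{X'}+B'=\beta^*(K_X+B)$, whose discriminant $B_{Z'}$ depends only on $Z'$. Choosing a higher model with $Z'$ smooth and $f'$ equidimensional, the {\bf moduli part} is
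\[
M_X=\beta_*\bigl(K_{X'}+B'-f'^*(K_{Z'}+B_{Z'})\bigr).
\]

\begin{definition}
Two birational GLC pairs are {\bf crepant over the generic point} of the base if the pull-backs of their log canonical divisors to a common resolution differ by a vertical divisor. A GLC pair $(X/Z,B)$
\begin{enumerate}
\item is {\bf BP stable} if $K_Z+B_Z$ is $\mathbb R$-Cartier and $K_{Z'}+B_{Z'}=\alpha^*(K_Z+B_Z)$ on every higher model;
\item is {\bf log stable} if, for every $\mathbb R$-Cartier divisor $H$ on $Z$, the pair $(X,B+f^*H)$ is log canonical exactly when $(Z,B_Z+H)$ is;
\item has {\bf maximal moduli} if the following holds. Let $(X'/Z,B')$ be a GLC pair, birational to $X$ over $Z$ and crepant to $(X,B)$ over the generic point, with $K_{X'}+B'$ nef over $Z$. Then $p^*M_X-q^*M_{X'}$ is linearly equivalent to an effective divisor on a common resolution $p\colon W\to X$, $q\colon W\to X'$.
\end{enumerate}
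\end{definition}

The pull-backs in (3) presuppose that the moduli parts are $\mathbb R$-Cartier. Proposition \ref{p_maximal} also gives a form of the inequality which needs no such assumption on $M_{X'}$.

\subsection{Rational curves and negativity}
We use the {\bf negativity lemma} \cite[Lemma 3.39]{KM98}: if $\mu$ is a proper birational morphism of normal varieties, $-G$ is $\mu$-nef and $\mu_*G\ge0$, then $G\ge0$. We also use the ordinary Cone Theorem:

\begin{theorem}[{\cite{Amb03}, \cite[Theorem 1.1]{Fuj11}}]\label{t_cone}
Let $(V,D)$ be a projective log canonical pair with $D\ge0$.

Then $\NE(V)=\NE(V)_{K_V+D\ge0}+\sum\mathbb R_+[\xi_j]$, where the $\xi_j$ are rational curves with $0<-(K_V+D)\cdot\xi_j\le2\dim V$.
\end{theorem}

\begin{lemma}\label{l_cover}
Let $(Z,\Sigma)$ be a projective log smooth pair with $\Sigma$ reduced.

Then there is a finite surjective morphism $\pi\colon T\to Z$ such that $(T,\pi^{-1}(\Sigma))$ is log smooth and $T$ contains no rational curves.
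\end{lemma}

\begin{proof}
Embed $Z$ in $\mathbb P^N$ and take a finite surjective morphism $A\to\mathbb P^N$ from an abelian variety. Compose it with a general automorphism of $\mathbb P^N$. By Kleiman's transversality theorem \cite{Kle74}, $S\times_{\mathbb P^N}A$ is smooth of pure dimension $\dim S$ for every stratum $S$ of $(Z,\Sigma)$, including $Z$ itself. Let $T\subset A$ be a connected component of $Z\times_{\mathbb P^N}A$.
\end{proof}

\section{Singularities of fibre powers}\label{s_powers}

Here we construct the pair $(Y,C)$ and show that its fibre powers are log canonical.

\subsection{Definitions}
Fix a toroidal contraction $f_0\colon(X_0,\Lambda)\to(Z_0,\Sigma_0)$ as in Theorem \ref{t_tor}, and a divisor $B_0$ with
\[
f_0^{-1}(\Sigma_0)\le B_0\le\Lambda .
\]
Put $d=\dim Z_0$ and $r=\dim X_0-d$. Let $\phi\colon X_0\dashrightarrow Y_0$ be any finite sequence of divisorial contractions and flips of a $(K_{X_0}+B_0)$-MMP over $Z_0$. Let $g_0\colon Y_0\to Z_0$ be the induced contraction and put $C_0=\phi_*B_0$. Since $\phi^{-1}$ contracts no divisor, $C_0\ge g_0^{-1}(\Sigma_0)$. On a common resolution $a\colon W_0\to X_0$, $b\colon W_0\to Y_0$ we have, by \cite[Lemma 3.38]{KM98},
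\begin{equation}\label{e_mmp}
b^*(K_{Y_0}+C_0)\le a^*(K_{X_0}+B_0).
\end{equation}

We are interested in the $\mathbb R$-Cartier divisor
\[
M=K_{Y_0}+C_0-g_0^*(K_{Z_0}+\Sigma_0).
\]
Let $\tau_0\ne0$ be a rational $d$-form on $Z_0$. A rational $r$-form $\eta$ on $Y_0$ is {\bf admissible} if $g_0^*\tau_0\wedge\eta\neq0$. It then determines a representative
\[
M(\eta)=\dv(g_0^*\tau_0\wedge\eta)+C_0-g_0^*(\dv\tau_0+\Sigma_0)
\]
of $M$, which does not depend on $\tau_0$.

\begin{lemma}\label{l_forms}
\
\begin{enumerate}
\item For every point $x\in X_0$ there is an admissible form $\eta=\bigwedge_{j=1}^r du_j/u_j$ such that $b^*M(\eta)\le0$ over a neighbourhood of $x$.
\item If $v_1,\dots,v_r$ are regular at a point $y\in Y_0$ and $\eta=\bigwedge_{j=1}^r dv_j$ is admissible, then $M(\eta)\ge0$ near $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take for $\tau_0$ a local log volume form at the image of the given point.

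By \eqref{e_sub}, we can complete a local basis of $f_0^*\Omega^1_{Z_0}(\log\Sigma_0)$ at $x$ to a basis of $\Omega^1_{X_0}(\log\Lambda)$ by adding $r$ forms $du_j/u_j$. If $\eta$ is their product, then $\dv(f_0^*\tau_0\wedge\eta)=-\Lambda$ near $x$. Over this neighbourhood, \eqref{e_mmp} gives $b^*M(\eta)\le a^*(B_0-\Lambda)\le0$. This proves (1).

In (2), the poles of $g_0^*\tau_0\wedge\eta$ near $y$ lie on $g_0^{-1}(\Sigma_0)$, and they are simple by (L1). The claim follows, since $C_0\ge g_0^{-1}(\Sigma_0)$.
\end{proof}

\subsection{The boundary of a fibre power}
By a {\bf base} we mean a log smooth pair $(T,\Sigma)$, with $\Sigma$ reduced, together with a dominant generically finite morphism $T\to Z_0$. This morphism need not be proper, and no relation between $\Sigma$ and $\Sigma_0$ is imposed. For $m\ge1$, let $V=V_m(T)$ be the normalised main component of
\[
T\times_{Z_0}Y_0\times_{Z_0}\dots\times_{Z_0}Y_0\qquad(m\text{ copies of }Y_0),
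\]
with projections $h\colon V\to T$ and $p_1,\dots,p_m\colon V\to Y_0$. Choose a rational $d$-form $\tau\neq0$ on $T$ and admissible forms $\eta_1,\dots,\eta_m$. Then $\omega=h^*\tau\wedge p_1^*\eta_1\wedge\dots\wedge p_m^*\eta_m$ is a non-zero form of top degree on $V$, and we set
\begin{equation}\label{e_D}
D=h^*(\dv\tau+\Sigma)+\sum_{i=1}^m p_i^*M(\eta_i)-\dv\omega .
\end{equation}
The divisor $D$ does not depend on the choices. Indeed, a change of $\eta_i$ multiplies $g_0^*\tau_0\wedge\eta_i$ by a function $u$, and so it adds $\dv p_i^*u$ to both $p_i^*M(\eta_i)$ and $\dv\omega$. A change of $\tau$ cancels in the same way. By construction,
\begin{equation}\label{e_K}
K_V+D\sim h^*(K_T+\Sigma)+\sum_{i=1}^m p_i^*M .
\end{equation}

Fix a dense open set $U\subset Z_0\setminus\Sigma_0$ over which $g_0$ is flat with geometrically normal and integral fibres.

\begin{proposition}\label{p_key}
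Let $(T,\Sigma)$ be a base and let $m\ge 1$.

Then
\begin{enumerate}
\item $(V,D)$ is log canonical;
\item $m_ED=1$ for every prime divisor $E\subset V$ whose image in $T$ is a component of $\Sigma$; and
\item $D\ge0$ over $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be a prime divisor on a resolution $\widetilde V\to V$. We may assume that each $p_i$ lifts to a morphism $\widetilde V\to W_0$. Read on $\widetilde V$, formula \eqref{e_D} defines the crepant pull-back $\widetilde D$ of $D$. Let $z\in T$ and $x_1,\dots,x_m\in X_0$ be the images of the generic point of $E$. Take for $\tau$ a local log volume form at $z$, and for $\eta_i$ the form given by Lemma \ref{l_forms}(1) at $x_i$. Then $\omega$ is a product of forms $du/u$, and (L1) yields
\[
m_E\widetilde D\le-\ord_E\omega\le1 .
\]
Thus (1) holds.

We now prove (2). Let $P=h(E)$ and let $y_i\in Y_0$ be the image under $p_i$ of the generic point of $E$. The map $(h,p_i)$ sends $E$ onto a proper subvariety of the main component of $T\times_{Z_0}Y_0$, and this component has dimension $d+r$. Hence the subfield $k(P)k(y_i)\subset k(E)$ has transcendence degree at most $r$ over $k(P)$. On the other hand, $k(E)$ has transcendence degree $mr$ over $k(P)$, and it is algebraic over the compositum of these $m$ subfields, because $V\to T\times Y_0^m$ is finite. So there are functions $v_{i1},\dots,v_{ir}\in\mathcal O_{Y_0,y_i}$ whose $mr$ restrictions to $E$ form a transcendence basis of $k(E)$ over $k(P)$.

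Put $\eta_i=\bigwedge_j dv_{ij}$ and $\tau=(dt/t)\wedge ds_2\wedge\dots\wedge ds_d$, where $t,s_2,\dots,s_d$ are local coordinates at a general point of $P=\{t=0\}$. The $s_l$ and the $v_{ij}$ together restrict to a transcendence basis of $k(E)$ over $k$, so the product of their differentials is non-zero on $E$. By (L2), $\ord_E\omega=-1$. In particular $\omega\ne0$, so the $\eta_i$ are admissible. Now \eqref{e_D} and Lemma \ref{l_forms}(2) give $m_ED\ge1$, and equality follows from (1).

Finally, over $U$ the fibre product is flat over $T$ with normal integral fibres. It therefore coincides with $V$, and it is smooth over $T$ outside a subset of codimension two. On the smooth locus of $h$ we have $K_{V/T}=\sum p_i^*K_{Y_0/Z_0}$, so that $D=h^*\Sigma+\sum p_i^*C_0\ge0$. This proves (3).
\end{proof}

\subsection{The equidimensional model}\label{s_model}
By flattening \cite[Th\'eor\`eme 5.2.2]{RG71} and resolution, there is a base $(Z',\Sigma')$ such that $Z'\to Z_0$ is projective and birational, the main component of $Z'\times_{Z_0}Y_0$ is flat over $Z'$, and $\Sigma'$ is the preimage of $Z_0\setminus U$. We define
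\[
g\colon (Y,C)\to Z'
\]
to be the pair $(V,D)$ attached to this base and to $m=1$. If $\rho\colon Y\to Y_0$ is the projection, then
\begin{equation}\label{e_MY}
M_Y:=K_Y+C-g^*(K_{Z'}+\Sigma')=\rho^*M .
\end{equation}

If $(T,\Sigma)$ is a base and $T\to Z_0$ factors through $Z'$, then $V_m(T)$ is finite over $T\times_{Z'}Y\times_{Z'}\dots\times_{Z'}Y$. Thus $h$ is equidimensional, and every vertical prime divisor maps onto a divisor of $T$. By (2) and (3) of Proposition \ref{p_key},
\begin{equation}\label{e_eff}
D\ge0\quad\text{whenever $\Sigma$ contains the preimage of $\Sigma'$.}
\end{equation}
In particular, $g$ is equidimensional, $(Y,C)$ is log canonical and $C\ge0$.

\section{Proof of the Main Theorem}

We keep the notation of Section \ref{s_powers}.

\begin{proposition}\label{p_nef}
Suppose that $K_{Y_0}+C_0$ is nef over $Z_0$.

Then $M_Y$ is nef.
\end{proposition}

\begin{proof}
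Apply Lemma \ref{l_cover} to $(Z',\Sigma')$. We obtain a projective base $(T,\Sigma)$ without rational curves, where $\Sigma$ is the preimage of $\Sigma'$. Let $V=V_m(T)$. By Proposition \ref{p_key} and \eqref{e_eff}, the pair $(V,D)$ is log canonical and $D\ge0$. By \eqref{e_K}, $K_V+D$ is $h$-nef. Every rational curve in $V$ is contracted by $h$, so Theorem \ref{t_cone} shows that $K_V+D$ is nef.

Pulling back by the diagonal $\delta\colon V_1(T)\to V_m(T)$ and dividing by $m$, we find that
\[
p_1^*M+\tfrac1m\,h^*(K_T+\Sigma)
\]
is nef on $V_1(T)$ for every $m\ge 1$. Hence $p_1^*M$ is nef. Since $p_1$ is surjective, $M$ is nef, and so is $M_Y=\rho^*M$.
\end{proof}

The next two proofs do not use the completeness of $Z'$. Both propositions therefore hold also for the restriction of $(Y/Z',C)$ over any non-empty open subset of $Z'$.

\begin{proposition}\label{p_stable}
The pair $(Y/Z',C)$ is BP stable and log stable. Its discriminant is $\Sigma'$ and its moduli part is $M_Y$.
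\end{proposition}

\begin{proof}
Let $H$ be a divisor on $Z'$ and let $(T,\Sigma)$ be a base with a birational, not necessarily proper, morphism $\pi\colon T\to Z'$ over $Z_0$. Write $K_T+\Delta=\pi^*(K_{Z'}+\Sigma'+H)$ and suppose that $\Supp\Delta\subset\Sigma$. By \eqref{e_D} and \eqref{e_MY}, the pull-back of $K_Y+C+g^*H$ to $V=V_1(T)$ is
\[
K_V+D+h^*(\Delta-\Sigma).
\]
By (1) and (2) of Proposition \ref{p_key}, for any divisor $\Theta$ supported on $\Sigma$,
\begin{equation}\label{e_lc}
(V,D+h^*\Theta)\text{ is log canonical}\iff\Theta\le0 .
\end{equation}

Let $P$ be a prime divisor on the base of a higher model of $g$. Take $H=0$, let $T$ be a small neighbourhood of the generic point of $P$, and let $\Sigma=P\cap T$. Applying \eqref{e_lc} to $\Theta=\Delta-P+tP$ gives $\gamma_P=1-m_P\Delta$. Thus the discriminant is $\Sigma'$ on $Z'$, and it is the crepant pull-back of $\Sigma'$ on every higher model. This proves BP stability and identifies the moduli part with $M_Y$.

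For arbitrary $H$, let $\pi$ be a log resolution of $(Z',\Sigma'+H)$ and let $\Sigma=\Supp\Delta$. By \eqref{e_lc}, the pair $(Y,C+g^*H)$ is log canonical if and only if $\Delta\le\Sigma$, that is, if and only if $(Z',\Sigma'+H)$ is log canonical.
\end{proof}

\begin{proposition}\label{p_maximal}
Let $(X'/Z',B')$ be a GLC pair, birational to $Y$ over $Z'$ and crepant to $(Y,C)$ over the generic point, such that $L=K_{X'}+B'$ is nef over $Z'$. Let $T\to Z'$ be a projective birational morphism with $T$ smooth. Let $p\colon W\to Y$ and $q\colon W\to X'$ be a common resolution such that $h\colon W\to T$ is a morphism. Write $K_W+B_W=q^*L$ and let $B_T$ be the discriminant of $(W/T,B_W)$.

Then
\begin{enumerate}
\item $G:=p^*M_Y-\bigl(q^*L-h^*(K_T+B_T)\bigr)\ge0$; and
\item if $M_{X'}$ is $\mathbb R$-Cartier, then $p^*M_Y\ge q^*M_{X'}$.
\end{enumerate}
In particular, $(Y/Z',C)$ has maximal moduli.
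\end{proposition}

\begin{proof}
The variety $W$ maps birationally onto $V=V_1(T)$. The divisor $G$ is vertical and $-G$ is nef over $V$. By the negativity lemma, it suffices to check that $m_EG\ge0$ for each vertical prime divisor $E$ of $V$. As $V\to T$ is equidimensional, the image $P$ of $E$ is a divisor. We work over a small neighbourhood of its generic point and take $\Sigma=P$. Then $p^*M_Y+h^*(K_T+P)$ is the pull-back of $K_V+D$, and $B_T=(1-\gamma_P)P$. Hence
\[
m_EG=m_ED-m_E(B_W+\gamma_Ph^*P).
\]
The first term equals $1$ by Proposition \ref{p_key}(2), and the second is at most $1$ by the definition of $\gamma_P$. Thus (1) holds.

To prove (2), we may choose $T$ and $W$ so that $W$ dominates a higher model of $X'\to Z'$ which is equidimensional over $T$. By the definition of $M_{X'}$, the vertical divisor
\[
F=q^*M_{X'}-\bigl(q^*L-h^*(K_T+B_T)\bigr)
\]
is $q$-exceptional. We must show that $G\ge F$, and we use a diagonal once more.

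Let $\widetilde W$ and $S$ be the normalised main components of $W\times_TW$ and $Y\times_{Z'}X'$. Let $\pi_1,\pi_2\colon\widetilde W\to W$ be the projections. The maps $p\pi_1$ and $q\pi_2$ induce a proper birational morphism $\mu\colon\widetilde W\to S$. Since $g$ is equidimensional, no divisor of $S$ maps into a subset of codimension two of $X'$. Hence $\pi_2^*F$ is $\mu$-exceptional, and (1) gives $\mu_*(\pi_1^*G-\pi_2^*F)\ge0$. Since $h\pi_1=h\pi_2$, we also have
\[
-(\pi_1^*G-\pi_2^*F)\equiv_\mu\pi_1^*q^*L ,
\]
which is $\mu$-nef. By the negativity lemma, $\pi_1^*G-\pi_2^*F\ge0$. This divisor is vertical, so its support does not contain the diagonal. Its pull-back by the diagonal $W\to\widetilde W$, which is $G-F$, is therefore effective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
By Nagata's theorem, $f$ extends to a morphism of complete varieties. Apply Theorem \ref{t_tor} to this extension and to the closure of $\Supp B$. We obtain $\beta$ and a toroidal contraction $f_0\colon (X_0,\Lambda)\to(Z_0,\Sigma_0)$. Let $B_0$ be the sum of the horizontal part of $\beta_*^{-1}B$, the horizontal $\beta$-exceptional divisors, and the vertical part of $\Lambda$. Then $f_0^{-1}(\Sigma_0)\le B_0\le\Lambda$.

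Over the generic point of $Z$, the divisor $K_{X_0}+B_0$ is the sum of the nef divisor $\beta^*(K_X+B)$ and an effective $\beta$-exceptional divisor. In particular, it is pseudo-effective over $Z_0$. We run a $(K_{X_0}+B_0)$-MMP over $Z_0$; the flips exist by \cite[Corollary 1.4.1]{BCHM10}. By assumption it terminates, and it ends with a pair $(Y_0,C_0)$ such that $K_{Y_0}+C_0$ is nef over $Z_0$.

Let $(Y/Z',C)$ be the pair of Section \ref{s_model}, restricted over $Z$. Then $Z'\to Z$ is projective and birational, and $(Y,C)$ is log canonical. Propositions \ref{p_nef}, \ref{p_stable} and \ref{p_maximal} give (2), (3) and (4).

It remains to check (1). Over the generic point of $Z$ we have $(Y,C)=(Y_0,C_0)$ and
\[
a^*(K_{X_0}+B_0)=(\beta a)^*(K_X+B)+E_1=b^*(K_{Y_0}+C_0)+E_2,
\]
where $E_1\ge0$ is exceptional over $X$ and $E_2\ge0$ is exceptional over $Y_0$. The divisor $E_1-E_2$ is nef over $X$, and $E_2-E_1$ is nef over $Y_0$. Two applications of the negativity lemma give $E_1=E_2$, as required.
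\end{proof}

\section{Applications}\label{s_app}

\subsection{Nefness on a given model}
The following contains \cite[Theorem 4.4]{ACSS21}: Property $(*)$, which is assumed there, directly implies that $(X,B)$ is log canonical and that $B_Z$ satisfies the conditions below.

\begin{theorem}\label{t_given}
Under the assumptions of Theorem \ref{t_main}, suppose that $(X/Z,B)$ is BP stable, that $(Z,B_Z)$ is log smooth with $B_Z$ reduced, and that $B\ge f^{-1}(B_Z)$.

Then $M_X=K_X+B-f^*(K_Z+B_Z)$ is nef.
\end{theorem}

\begin{proof}
Let $(Y/Z',C)$ be the pair constructed above and let $p\colon W\to Y$ and $q\colon W\to X$ be a common resolution. Put $G=p^*M_Y-q^*M_X$. It suffices to show that $G=0$. This divisor is vertical and $q$-nef, and it is effective by BP stability and Proposition \ref{p_maximal}(1), applied with $X'=W$. By the negativity lemma, we only need $m_EG\le0$ for every vertical prime divisor $E\subset X$.

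Put $H=0$ if $f(E)\subset B_Z$. Otherwise, shrink $Z$ around a general point of $f(E)$ so that $B_Z=0$ and there is a smooth divisor $H\supset f(E)$. In both cases $(Z,B_Z+H)$ is log canonical and $m_E(B+f^*H)\ge1$. Define $H'$ by $K_{Z'}+\Sigma'+H'=\alpha^*(K_Z+B_Z+H)$. By log stability, $(Y,C+g^*H')$ is log canonical. Since
\[
p^*(K_Y+C+g^*H')=q^*(K_X+B+f^*H)+G,
\]
we get $m_E(B+f^*H)+m_EG\le1$, and so $m_EG\le0$.
\end{proof}

\subsection{The Cone Theorem for algebraically integrable foliations}
Termination of flips is not assumed in this subsection. If $\mu\colon Y\to X$ is a surjective morphism of projective varieties, then $\mu_*\NE(Y)=\NE(X)$ \cite[Corollary 3.22]{FL17}. It follows that every extremal ray of $\NE(X)$ is the image of an extremal ray of $\NE(Y)$.

\begin{lemma}\label{l_ray}
In the setting of Section \ref{s_powers}, let $R$ be an $M_Y$-negative extremal ray of $\NE(Y)$.

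Then $R$ is spanned by a rational curve $\xi$ in a fibre of $g$, with $-M_Y\cdot\xi\le2\dim Y$. Consequently, every $M$-negative extremal ray of $\NE(Y_0)$ is spanned by a curve in a fibre of $g_0$.
\end{lemma}

\begin{proof}
Suppose that $g_*R\ne0$. With the notation of the proof of Proposition \ref{p_nef}, choose $\gamma\in\NE(V_1(T))$ whose image in $Y$ spans $R$. Theorem \ref{t_cone} gives $\delta_*\gamma=\gamma'+\gamma''$, where $\gamma'\in\NE(V)_{K_V+D\ge0}$ and $\gamma''$ is a non-negative combination of rational curves, so that $h_*\gamma''=0$. The image of $\gamma''$ under each projection $V\to Y$ lies in $R$ by extremality, and it is killed by $g_*$, so it is zero. Since $V\to T\times Y^m$ is finite, $\gamma''=0$. Thus $\bigl(m\,p_1^*M+h^*(K_T+\Sigma)\bigr)\cdot\gamma\ge0$ for all $m$, which contradicts $M_Y\cdot R<0$.

Hence $g_*R=0$. Then $M_Y$ and $K_Y+C$ agree on $R$, and we conclude by applying Theorem \ref{t_cone} to $(Y,C)$.
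\end{proof}

Let $\cF$ be the foliation defined by the fibres of a dominant map $X\dashrightarrow Z$, and suppose that $K_\cF+\Delta$ is $\mathbb R$-Cartier. For a birational morphism $\beta\colon X_0\to X$, write $K_{\cF_0}+\Delta^c=\beta^*(K_\cF+\Delta)$, where $\cF_0$ is the induced foliation. For a prime divisor $S\subset X_0$, put $\epsilon(S)=0$ if $S$ is vertical (equivalently, $\cF_0$-invariant) and $\epsilon(S)=1$ otherwise. If $m_S\Delta^c>\epsilon(S)$, then $\beta(S)$ is a {\bf non log canonical centre}. A curve is {\bf tangent} to $\cF$ if it is the image of a curve in a fibre of an equidimensional contraction $Y\to Z'$ which induces $\cF$ on a birational model $Y\to X$.

\begin{theorem}[{\cite[Theorem 3.9]{ACSS21}}]\label{t_fcone}
Let $(\cF,\Delta)$ be as above, where $X$ is a normal projective variety of dimension $n$ and $\Delta\ge0$. Let $Z_{-\infty}$ be the closed cone spanned by the curves lying in non log canonical centres.

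Then
\[
\NE(X)=\NE(X)_{K_\cF+\Delta\ge0}+Z_{-\infty}+\sum\mathbb R_+[\xi_j],
\]
where each $\xi_j$ is a rational curve tangent to $\cF$ and $0<-(K_\cF+\Delta)\cdot\xi_j\le2n$.
\end{theorem}

\begin{proof}
We may assume that $Z$ is projective and that $k(Z)$ is algebraically closed in $k(X)$. Theorem \ref{t_tor}, applied to the graph of $X\dashrightarrow Z$, gives $\beta\colon X_0\to X$ and a toroidal contraction $f_0$ with $\Supp\Delta^c\subset\Lambda$. Write $\Lambda=\Lambda^h+\Lambda^v$ for the horizontal and vertical parts.

By \eqref{e_sub}, the sections of $\cF_0$ tangent to $\Lambda$ form the kernel of a surjection $T_{X_0}(-\log\Lambda)\to f_0^*T_{Z_0}(-\log\Sigma_0)$. Tangency is automatic along $\Lambda^v$, and it is one linear condition along each component of $\Lambda^h$. Taking determinants,
\[
K_{\cF_0}\sim K_{X_0}+\Lambda^v-f_0^*(K_{Z_0}+\Sigma_0).
\]
Define $\Delta_0$ by letting $m_S\Delta_0$ be the point of $[0,\epsilon(S)]$ nearest to $m_S\Delta^c$, and put $B_0=\Delta_0+\Lambda^v$. Then
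\[
M_0:=K_{X_0}+B_0-f_0^*(K_{Z_0}+\Sigma_0)\sim\beta^*(K_\cF+\Delta)+E-F,
\]
where $E,F\ge0$ have no common component, $E$ is $\beta$-exceptional, and each component of $F$ maps onto a non log canonical centre.

We first contract $E$. Choose an ample Cartier divisor $A$ such that $M_0+A$ is ample, and a divisor $G\ge0$ such that $A+G$ is linearly equivalent to a pull-back from $X$. Choose $\varepsilon\in(0,1)$ so that $\varepsilon\, m_SG<m_SE$ for every component $S$ of $E$. The divisor $B_0+\varepsilon A$ is $\mathbb R$-linearly equivalent to a big klt boundary. By \cite[Corollary 1.4.2]{BCHM10}, there is a terminating $(K_{X_0}+B_0+\varepsilon A)$-MMP
\[
X_0\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_l
\]
over $X\times Z_0$ with scaling of $A$. We use subscripts for push-forwards. Let $\lambda_i$ be the least $t\ge\varepsilon$ such that $M_i+tA_i$ is nef over $X\times Z_0$, so that $1=:\lambda_{-1}\ge\lambda_0\ge\dots\ge\lambda_l=\varepsilon$. Each step is $A_i$-positive, so it is also a step of a $(K_{X_0}+B_0)$-MMP over $Z_0$. Thus Lemma \ref{l_ray} applies with $Y_0=X_i$.

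We claim that $M_i+\lambda_iA_i$ is nef over $X$. By induction we may assume that $M_i+\lambda_{i-1}A_i$ is nef over $X$, since the preceding step is crepant for this divisor. If the claim fails, then $M_i+\lambda_iA_i$ is negative on an extremal ray $R\subset\NE(X_i)$ whose image in $X$ is zero. It follows that $A_i\cdot R>0$ and $M_i\cdot R<0$. By Lemma \ref{l_ray}, $R$ is spanned by a curve which maps to a point of $X\times Z_0$. This contradicts the definition of $\lambda_i$, and proves the claim.

For $i=l$, the claim says that $E_l-F_l-\varepsilon G_l$ is nef over $X$. By the negativity lemma $E_l\le F_l+\varepsilon G_l$, and so $E_l=0$. Let $Y$ be the model of Section \ref{s_model} attached to $Y_0=X_l$, and let $\mu\colon Y\to X$ be the induced morphism. Then
\[
\mu^*(K_\cF+\Delta)\sim M_Y+F_Y,\qquad\text{where } F_Y=\rho^*F_l\ge0 .
\]

The cone $\NE(X)$ is generated by its extremal rays. Let $R$ be a $(K_\cF+\Delta)$-negative one, and lift it to an extremal ray $R'$ of $\NE(Y)$. If $F_Y\cdot R'\ge0$, then $M_Y\cdot R'<0$, and the image of the curve given by Lemma \ref{l_ray} spans $R$ and has the required properties. If $F_Y\cdot R'<0$, write a generator of $R'$ as a limit of effective cycles, and split each cycle into its part in $\Supp F_Y$ and the rest. After passing to a subsequence, both parts converge to classes in $R'$. The second limit is $F_Y$-non-negative, hence zero. Thus $R\subset Z_{-\infty}$.
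\end{proof}

\end{document}
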